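# Large-cell fluctuations of Bose-Einstein condensates of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-cell fluctuations of every one-body spin-space observable, in every energetically stable uniform phase of a spin-$F$ condensate with contact interactions, within linearised Bogoliubov theory. A single formula covers the quantum limit, the thermodynamic limit and the crossover between them, with a relative error that is uniform in temperature. Observables with nonzero linear fluctuations fall into exactly four scaling classes. When all zero modes come from commuting symmetries, the sound-mode coefficients are fixed by the matrix geometric mean of stiffness and susceptibility. The same matrix bounds the fluctuations of the fully interacting gas. As an application we obtain closed forms for the broken-axisymmetric spin-1 phase at arbitrary magnetisation.

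## I. Introduction

An *in situ* image of an ultra-cold gas counts atoms in cells set by the optical resolution, and the variance of these counts probes the excitations [1,2]. In a scalar condensate the variance is extensive at nonzero temperature and sub-extensive in the ground state [3,4].

Symes, Baillie and Blakie [5] extended this theory to spinor condensates. Using their structure factors [6], they tabulated the quantum large cell (QLC) limit and the thermodynamic limit (TL) for four observables in four spin-1 phases. The small-wavevector behaviour was found case by case. The broken-axisymmetric (BA) phase was treated only at zero linear Zeeman energy $p$, and two correlation lengths of the antiferromagnetic (AF) phase only as series.

For the BA phase at $p\neq0$, Murata *et al.* [7] found the long-wavelength energies analytically and the sound-mode amplitudes numerically. Dynamic structure factors were later computed for an example [8]. Thermal structure factors have been measured in the easy-plane phase and compared with Bogoliubov theory [9]. For general spin, Takahashi and Nitta [10] derived dispersion relations and perturbative eigenvectors from the zero modes, in agreement with the Nambu-Goldstone counting rules [11].

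Here we solve the large-cell problem for arbitrary spin, phase and observable. We assume only that the condensate is a local energy minimum, so complex order parameters, phase boundaries and accidental zero modes are all allowed. The division of zero modes into two types is taken from Refs. [10,11]. The new results are the fluctuation formula with its temperature-uniform error, the resulting classification and bounds, and the explicit solution of the cases left open in Ref. [5].

Section II sets up the formalism, and Sec. III states and derives the main result. Section IV relates the coefficients to the equation of state and gives bounds valid beyond Bogoliubov theory. Section V treats particular phases, and Sec. VI concludes.

## II. Formalism

### A. Cells

We use the measurement model of Ref. [5] and set $k_B=1$. A Hermitian spin matrix $\mathrm W$ defines the density $\hat w=\hat\psi^\dagger\mathrm W\hat\psi$ and the cell observable $\hat W_\sigma=\int d\mathbf x\,\sigma\hat w$. In $D$ dimensions the weight is $\sigma=2^{D/2}e^{-x^2/R^2}$. At density $n$ the cell holds $N_\sigma=n\int d\mathbf x\,\sigma$ atoms on average.

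Let $\epsilon=\hbar^2k^2/2M$ and $\epsilon_R=\hbar^2/MR^2$. The variance is an average of the static structure factor $S_w$:

$$
\frac{\Delta W_\sigma^2}{N_\sigma}=\langle S_w\rangle_R\equiv\int_0^\infty\frac{d\epsilon\,\epsilon^{D/2-1}e^{-\epsilon/\epsilon_R}}{\Gamma(D/2)\,\epsilon_R^{D/2}}\,S_w .\tag{1}
$$

Where this diverges at small $k$, we restrict it to $k>1/L_{\rm sys}$, with system size $L_{\rm sys}\gg R$.

### B. Homogeneous condensate

We write a spinor as a real column containing its real and imaginary parts, so that $a^Tb$ stands for $\mathrm{Re}\,a^\dagger b$. Multiplication by $i$ becomes a real matrix $J$, with $J^T=-J$ and $J^2=-1$. We also use the Hermitian matrix $\Omega=iJ$.

Let $\mathcal E(\psi)$ be the mean-field energy density, including the Zeeman terms, contact interactions and $-\mu|\psi|^2$. Expanding about the condensate $\sqrt n\,\xi$ gives

$$
\mathcal E(\sqrt n\,\xi+\delta)=\mathcal E_0+\delta^TK\delta+O(\delta^3),\qquad K\ge0 .\tag{2}
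$$

The Bogoliubov Hamiltonian at wavevector $k$ has the matrix $K+\epsilon$. To linear order the fluctuation of $\hat w$ is $2\sqrt n\,v^T\hat\delta$, where

$$
v=\mathrm W\xi .
$$

By Williamson's theorem [12], there is a basis $\{e_\nu,e'_\nu\}$ in which the form $J$ is canonical and the positive form $K+\epsilon$ is diagonal, with entries $E_\nu,E_\nu$. Each coordinate has variance $\Theta(E_\nu)/4$, where $\Theta(E)=\coth(E/2T)$. With $s_\nu=(v^Te_\nu)^2+(v^Te'_\nu)^2$ we obtain

$$
S_w=\sum_\nu s_\nu\Theta(E_\nu),\qquad
f(z)\equiv v^T(K+\epsilon+z\Omega)^{-1}v=\sum_\nu\frac{s_\nu E_\nu}{E_\nu^2-z^2}.\tag{3}
$$

Any group of branches therefore contributes

$$
\frac i\pi\oint dz\,f(z)\Theta(z)\tag{4}
$$

to $S_w$, where the contour lies in $\mathrm{Re}\,z>0$ and encloses their energies. This form is unaffected by degeneracies within the group.

## III. Limiting results for fluctuations

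### A. Decomposition of spin space

We define four mutually orthogonal subspaces.

- $A$ consists of those $a\in\ker K$ for which $Ja\perp\ker K$.
- $B$ is the orthogonal complement of $A$ in $\ker K$.
- $C=JA$.
- $G$ is the orthogonal complement of $A\oplus B\oplus C$.

We write $P_A,\dots$ for the projectors, and use subscripts for components and matrix blocks. On $Y=C\oplus G$ the matrix $K$ is positive definite. Its inverse there, extended by zero, is denoted $K^+$.

The block $J_B$ is invertible. Indeed, if $J_Bb=0$ for some $b\in B$, then $Jb$ is orthogonal to both $A$ and $B$. Hence $b\in A$, so $b=0$. We can therefore define

$$
\bar v=v-v_A-JJ_B^{-1}v_B\in Y,\qquad
\bar\Omega=P_G(\Omega-\Omega\,\Omega_B^{-1}\Omega)P_G .
$$

Three sets of coefficients follow from these $k=0$ quantities.

*Sound modes.* Let $X=P_CK^+P_C$, acting on $C$, have eigenvalues $x_i>0$. Let $a_i$ and $u_i$ be the components of $a=Jv_A$ and $u=P_CK^+\bar v$ in an orthonormal eigenbasis. Set $E_i^A=\sqrt{\epsilon/x_i}$.

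*Quadratic modes.* Split $B$ into orthogonal planes on which $J_B$ has eigenvalues $\pm i\lambda_j$, with $\lambda_j>0$. Let $b_j$ be the length of the projection of $v$ on plane $j$.

*Gapped modes.* We show below that $\bar\Omega$ is invertible on $G$. Williamson's theorem then defines $E^G_\nu>0$ and $h_\nu\ge0$ through

$$
\bar v_G^T(K_G+z\bar\Omega)^{-1}\bar v_G=\sum_\nu\frac{h_\nu E^G_\nu}{(E_\nu^G)^2-z^2}.\tag{5}
$$

Setting $z=0$ shows that all $h_\nu$ vanish only if $\bar v_G=0$.

### B. Main result

Define

$$
S^{(0)}_w=\sum_i\left(\frac{a_i^2}{\epsilon}+\frac{u_i^2}{x_i}\right)E^A_i\,\Theta(E^A_i)
+\sum_j\frac{b_j^2}{\lambda_j}\,\Theta\!\left(\frac{\epsilon}{\lambda_j}\right)
+\sum_\nu h_\nu\Theta(E^G_\nu).\tag{6}
$$

Measure energies in any fixed unit. There are constants $\epsilon_0,\mathcal C>0$, depending only on $K$ and $v$, such that for $0<\epsilon<\epsilon_0$ and **all** $T\ge0$,

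$$
|S_w-S_w^{(0)}|\le\mathcal C\times
\begin{cases}
1+T,& v_A\ne0,\\
\epsilon+T,& v_A=0,\ v_B\ne0,\\
\epsilon(1+T),& v_A=v_B=0 .
\end{cases}\tag{7}
$$

Consequently, for every $v\neq0$,

$$
\frac{\Delta W_\sigma^2}{N_\sigma}=\langle S^{(0)}_w\rangle_R\,[1+O(1/R)]\quad\text{uniformly in }T.\tag{8}
$$

### C. Derivation

The definition of $A$ gives $\Omega_{AA}=\Omega_{AB}=0$ and $\Omega P_A\Omega=P_C$. Eliminating the $A$ and $B$ blocks in Eq. (3) gives the exact identities

$$
f(z)=\frac{|v_A|^2}{\epsilon}+v_B^T(\epsilon+z\Omega_B)^{-1}v_B+f_3(z),\qquad
f_3=y(-z)^T\mathcal N^{-1}y(z),\tag{9}
$$

$$
\det(K+\epsilon+z\Omega)=\epsilon^{\dim A}\det(\epsilon+z\Omega_B)\det\mathcal N,\tag{10}
$$

where

$$
\begin{aligned}
\mathcal N&=K_Y+\epsilon+z\Omega_Y-\frac{z^2}{\epsilon}P_C-z^2\Omega_{YB}(\epsilon+z\Omega_B)^{-1}\Omega_{BY},\\
y(z)&=v_Y-\frac z\epsilon\Omega v_A-z\Omega_{YB}(\epsilon+z\Omega_B)^{-1}v_B .
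\end{aligned}
$$

Each term of Eq. (9) is even in $z$, because $\Omega^T=-\Omega$. We evaluate Eq. (4) on three energy scales. Temperature enters the estimates only through

$$
|\Theta(z)|\le\Theta(\mathrm{Re}\,z)\le1+2T/\mathrm{Re}\,z .\tag{11}
$$

**Energies of order $\kappa=\sqrt\epsilon$.** Put $z=\kappa t$, with $t$ on a fixed contour in the right half-plane enclosing all $x_i^{-1/2}$. For small $\kappa$, the first two terms of Eq. (9) have no poles inside. Both $\mathcal N$ and $\kappa y$ are analytic at $\kappa=0$, and

$$
\mathcal N^{-1}\to(K_Y-t^2P_C)^{-1}=K^++t^2K^+P_C(1-t^2X)^{-1}P_CK^+ .
$$

Evenness in $z$ makes $f_3$ even in $\kappa$ at fixed $t$. Since $\kappa y(\pm z)\to\mp ita$,

$$
\epsilon f_3=\sum_i\frac{t^2x_ia_i^2}{1-t^2x_i}+O(\epsilon).
$$

Equation (4) gives the $a_i$ terms of Eq. (6) with error $O(\kappa+T)$. The $u_i$ terms are no larger than this error.

If $v_A=0$, then $y$ itself is analytic and tends to $\bar v$, so

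$$
f_3=\bar v^TK^+\bar v+\sum_i\frac{t^2u_i^2}{1-t^2x_i}+O(\epsilon).
$$

This gives the $u_i$ terms with error $O(\kappa^3+\epsilon T)$.

**Energies of order $\epsilon$.** Put $z=\epsilon t$, with a fixed contour enclosing all $1/\lambda_j$. The second term of Eq. (9) equals

$$
\frac1\epsilon\sum_j\frac{b_j^2}{1-t^2\lambda_j^2},
$$

which gives exactly the second sum in Eq. (6).

On the contour, $\mathcal N=K_Y+O(\epsilon)$ and $y=O(1)$. Thus $f_3=O(1)$, and it contributes $O(\epsilon+T)$. If $v_A=v_B=0$, then $f_3=v^TK^+v+O(\epsilon)$. The constant integrates to zero, leaving $O(\epsilon^2+\epsilon T)$.

**Energies of order one.** Let $\epsilon\to0$ at fixed $z\ne0$. The $C$ block of $\mathcal N$ diverges as $-z^2/\epsilon$, and Eq. (10) becomes

$$
\det(K+z\Omega)=(-z^2)^{\dim A}\det(z\Omega_B)\det(K_G+z\bar\Omega).
$$

The left side has full degree $2(2F+1)$ in $z$. The last factor must then have degree $\dim G$, which proves that $\bar\Omega$ is invertible.

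On a fixed contour enclosing the $E^G_\nu$, the matrix $K+z\Omega$ is invertible. Hence $f$ is analytic in $\epsilon$ there and contributes $O(1+T)$. Moreover, $\mathcal N^{-1}$ tends to $(K_G+z\bar\Omega)^{-1}$, extended by zero on $C$.

If $v_A=0$, the limit of $f$ is therefore Eq. (5), since $v_B^T\Omega_B^{-1}v_B=0$ by antisymmetry. This gives the last sum in Eq. (6) with error $O(\epsilon(1+T))$.

**Counting the branches.** By Eq. (10) and Rouché's theorem, the three contours enclose $\dim A$, $\frac12\dim B$ and $\frac12\dim G$ energies for small $\epsilon$. These add up to $2F+1$, so every branch is included. Adding the errors proves Eq. (7).

**Averaging over the cell.** The small- and large-$z$ limits of Eq. (3) give

$$
\sum_\nu \frac{s_\nu}{E_\nu}\le\frac{|v|^2}{\epsilon},\qquad \sum_\nu s_\nu E_\nu\le(\epsilon+\|K\|)|v|^2 .
$$

By Cauchy-Schwarz and Eq. (11),

$$
S_w\le|v|^2\left[\sqrt{1+\|K\|/\epsilon}+2T/\epsilon\right].
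$$

The range $\epsilon>\epsilon_0$ thus contributes to Eq. (1) at most $(1+T)$ times a factor exponentially small in $R^2$. The same is true for $S_w^{(0)}$.

Finally, $\Theta(E)\ge\max(1,2T/E)$. In the four rows of Table I, $S_w^{(0)}$ is therefore at least a constant times $\kappa^{-1}+T/\epsilon$, $1+T/\epsilon$, $1+T$ and $\kappa+T$, respectively. Comparison with Eq. (7) proves Eq. (8).

### D. Quantum and thermodynamic limits

Setting $\Theta=1$ in Eq. (6) gives the QLC limit. Taking $\epsilon\to0$ at fixed $T>0$ gives the TL.

**Table I.** Leading large-cell value of $\Delta W_\sigma^2/N_\sigma$. The classes exhaust all observables with $\mathrm W\xi\ne0$. Here $v_0=v_A+v_B$.

| Class | Condition | QLC | TL |
|---|---|---|---|
| A | $v_A\neq0$ | $a^TX^{-1/2}a\,\langle\epsilon^{-1/2}\rangle_R$ | $2T\,v_0^Tv_0\,\langle\epsilon^{-1}\rangle_R$ |
| B | $v_A=0,\ v_B\ne0$ | $\sum_j b_j^2/\lambda_j+\sum_\nu h_\nu$ | $2T\,v_0^Tv_0\,\langle\epsilon^{-1}\rangle_R$ |
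| G | $v_0=0,\ v_G\ne0$ | $\sum_\nu h_\nu$ | $2T\,u^TX^{-1}u+\sum_\nu h_\nu\Theta(E_\nu^G)$ |
| C | $v\in C$ | $v^TX^{1/2}v\,\langle\epsilon^{1/2}\rangle_R$ | $2T\,v^TXv$ |

For $D+j>0$,

$$
\langle\epsilon^{j/2}\rangle_R=\epsilon_R^{j/2}\,\frac{\Gamma[(D+j)/2]}{\Gamma(D/2)} .
$$

In two dimensions $\langle\epsilon^{-1}\rangle_R\simeq[\ln(2L_{\rm sys}^2/R^2)-\gamma_e]/\epsilon_R$, where $\gamma_e$ is Euler's constant.

For $D\ge2$, the ground-state variance can thus scale only as $R^{D+1}$, $R^D$ or $R^{D-1}$. In classes B and G at $T=0$, Eq. (7) also fixes the first correction to $S_w$, which is $\sqrt\epsilon\,u^TX^{-3/2}u$. The approach to $k=0$ is linear precisely when $u\ne0$.

### E. Cells of any size

The leading terms also bound $S_w$ at every $k$ and $T$:

$$
S_w\ge\frac1\epsilon\Big[\sum_ia_i^2E_i^A\Theta(E_i^A)+2T|v_B|^2\Big],
\qquad S_w\le S_w^{(0)}\ \text{ in class C}.\tag{12}
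$$

To derive this, write Eq. (3) as a sum over $\omega=2\pi Tl$, with $l$ an integer, and keep the symmetric part of the inverse matrix:

$$
S_w(k,T)=2T\sum_\omega v^T\left[\epsilon+K+\omega^2(\epsilon+J^TKJ)^{-1}\right]^{-1}v .
$$

Under $(k,T)\to(k/\eta,T/\eta)$ with $\eta\ge1$, the bracket becomes $\epsilon/\eta^2+K+\omega^2(\epsilon+\eta^2J^TKJ)^{-1}$. In the matrix order, this lies between $\eta^{-2}$ times the original bracket and the original bracket. Hence

$$
\eta^{-1}S_w(k/\eta,T/\eta)\le S_w(k,T)\le\eta\,S_w(k/\eta,T/\eta).
$$

Taking $\eta\to\infty$ with Eq. (7) gives Eq. (12). The case $T=0$ follows by continuity.

## IV. Fluctuations from the equation of state

### A. Coefficients

Suppose that $\ker K$ has a basis $JQ_\alpha\xi$, where the $Q_\alpha$ are commuting symmetry generators with densities $n_\alpha$. Then $B=\{0\}$, and $C$ is spanned by the columns $Q_\alpha\xi$ of a matrix $\mathsf Q$.

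Adding $-\sum_\alpha\mu_\alpha n_\alpha$ to Eq. (2) shifts the minimum by $\sqrt n\,K^+\mathsf Q\boldsymbol\mu$ at first order, up to a zero mode. The stiffness and susceptibility matrices are

$$
\rho=\mathsf Q^T\mathsf Q=(\xi^\dagger Q_\alpha Q_\beta\xi),\qquad
\chi=2\mathsf Q^TK^+\mathsf Q=\Big(\frac1n\frac{\partial n_\alpha}{\partial\mu_\beta}\Big).
$$

Their matrix geometric mean is

$$
\Sigma=\rho\#\chi\equiv\rho^{1/2}(\rho^{-1/2}\chi\rho^{-1/2})^{1/2}\rho^{1/2}.\tag{13}
$$

Such square roots are familiar from the ground states of coupled oscillators [13].

In the orthonormal basis $\mathsf Q\rho^{-1/2}$ we have

$$
X=\tfrac12\rho^{-1/2}\chi\rho^{-1/2},\qquad a=\rho^{-1/2}\ell,\qquad \ell_\alpha=\tfrac i2\xi^\dagger[Q_\alpha,\mathrm W]\xi .
$$

If $\ell=0$, the mean-field derivatives $d_\alpha=\partial w/\partial n_\alpha$ obey $\chi d=2\mathsf Q^TK^+v$, so $u=X\rho^{1/2}d$. Substitution in Eq. (6) gives, as $k\to0$,

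$$
\begin{array}{lll}
 & T=0 & T>0\\[2pt]
\ell\ne0:\quad & S_w\simeq\sqrt{2/\epsilon}\;\ell^T\Sigma^{-1}\ell, & S_w\simeq(2T/\epsilon)\,\ell^T\rho^{-1}\ell,\\[2pt]
\ell=0: & S_w\simeq\sum_\nu h_\nu+\sqrt{\epsilon/2}\;d^T\Sigma d,\quad & S_w\to T\,d^T\chi d+\sum_\nu h_\nu\Theta(E^G_\nu).
\end{array}\tag{14}
$$

When there are two generators, such as $1$ and $\mathrm F_z$ in a magnetic field, the Cayley-Hamilton theorem gives

$$
\Sigma=\frac{\chi+\tau\rho}{\sqrt{\mathrm{tr}(\rho^{-1}\chi)+2\tau}},\qquad\tau=\sqrt{\frac{\det\chi}{\det\rho}} .\tag{15}
$$

The sound contribution is then explicit for any $F$, without solving the Bogoliubov equations.

### B. Bounds for the interacting gas

Consider a translation- and inversion-invariant equilibrium state of the full Hamiltonian. Assume that the interaction commutes with the densities $\hat n_\alpha(\mathbf x)$, as a contact interaction with these symmetries does.

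In this subsection $\rho$ and $\ell$ denote exact expectation values per atom. Let $\chi(k)$ be the exact static susceptibility, assumed finite, and $\mathsf S(k)$ the symmetrised structure factor matrix of the $\hat n_\alpha$. At any interaction strength,

$$
\mathsf S(k)\le T\chi(k)+\sqrt{\epsilon/2}\;\rho\#\chi(k),\tag{16}
$$

$$
S_w(k)\ge\sqrt{2/\epsilon}\;\ell^T[\rho\#\chi(k)]^{-1}\ell\qquad(T=0).\tag{17}
$$

To see this, let $d\mathsf m(E)\ge0$ be the symmetrised spectral measure of the response on $E>0$, with moments $\mathsf m_j$. The fluctuation-dissipation theorem and Eq. (11) give $\mathsf S\le T\chi+\mathsf m_0$. Any zero-frequency weight contributes equally to $\mathsf S$ and $T\chi$. The sum rules give $\mathsf m_1=\epsilon\rho$ and $2\mathsf m_{-1}\le\chi$, so

$$
\begin{pmatrix}\epsilon\rho&\mathsf m_0\\ \mathsf m_0&\chi/2\end{pmatrix}
\ge\int\begin{pmatrix}E&1\\1&1/E\end{pmatrix}\otimes d\mathsf m(E)\ge0 .
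$$

For positive matrices, $P\#Q$ is the largest symmetric $U$ with $\left(\begin{smallmatrix}P&U\\U&Q\end{smallmatrix}\right)\ge0$ [14]. This proves Eq. (16).

The uncertainty relation gives $S_w\,t^T\mathsf St\ge(t^T\ell)^2$ for every real vector $t$. Choosing $t=[\rho\#\chi(k)]^{-1}\ell$ and using Eq. (16) proves Eq. (17).

These are matrix versions of the inequalities of Price [15] and of Pitaevskii and Stringari [16]. By Eq. (14), Bogoliubov theory attains both at $T=0$ as $k\to0$. The scalar inequalities are not attained when the chosen density couples to two sound modes of different speed.

## V. Application to particular phases

For spin 1, with the usual couplings $c_0,c_1$ and Zeeman energies $p,q$,

$$
\mathcal E=\psi^\dagger(q\mathrm F_z^2-p\mathrm F_z-\mu)\psi+\tfrac12(c_0+c_1)|\psi|^4-\tfrac12c_1|\psi_0^2-2\psi_1\psi_{-1}|^2 .\tag{18}
$$

### A. BA phase at arbitrary magnetisation

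Take $c_1<0$, $q>0$ and $g=(c_0+c_1)n>0$. Define $\tilde p=p/q$, $\tilde q=q/(2|c_1|n)$ and

$$
\Lambda_0=1-\tilde q(1-\tilde p^2),\qquad\Lambda_1=\Lambda_0+2\tilde q,\qquad\Lambda_2=\Lambda_0+2\tilde q\tilde p^2 .
$$

The phase occupies the region $|\tilde p|<1$, $\Lambda_0>0$. Its order parameter is [7]

$$
\xi_{\pm1}=\tfrac12(1\pm\tilde p)\sqrt{\Lambda_0},\qquad \xi_0=\sqrt{\tfrac12(1-\tilde p^2)\Lambda_1},
$$

and

$$
\mu=g+\tfrac q2(1-\tilde p^2),\qquad f_z=n\tilde p\Lambda_0,\qquad
\phi\equiv\frac{f_x}{n}=\sqrt{(1-\tilde p^2)\Lambda_0\Lambda_1}.\tag{19}
$$

Expanding Eq. (18) with $\delta=\delta'+i\delta''$ and completing squares gives

$$
\begin{aligned}
\delta^TK\delta={}&2g(\xi^T\delta')^2+\tfrac q2\left[(1-\tilde p)\delta'_1-(1+\tilde p)\delta'_{-1}\right]^2\\
&+2|c_1|n\left[(\xi_0\delta'_0-\xi_{-1}\delta'_1-\xi_1\delta'_{-1})^2+\frac{\Lambda_1}{\Lambda_0}(e^T\delta'')^2\right],
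\end{aligned}\tag{20}
$$

where $e=(\xi_{-1},-\xi_0\Lambda_0/\Lambda_1,\xi_1)^T$ is orthogonal to $\xi$ and $\mathrm F_z\xi$. The three linear forms in $\delta'$ are independent. Hence $\ker K$ is spanned by $J\xi$ and $J\mathrm F_z\xi$, while $G$ is spanned by $e$ and $Je$.

*Gapped mode.* The block $K_G$ is diagonal, with entries $2|c_1|n\Lambda_0\Lambda_2/|e|^2$ and $2|c_1|n|e|^2\Lambda_1/\Lambda_0$. Also $e^T\mathrm F_x\xi=\phi\tilde q/\Lambda_1$. For $\mathrm W=\mathrm F_x$, Eq. (5) then gives

$$
E^G=2|c_1|n\sqrt{\Lambda_1\Lambda_2},\qquad h=\frac{\tilde q^2(1-\tilde p^2)}{\sqrt{\Lambda_1\Lambda_2}} .\tag{21}
$$

*Sound modes.* Choose $Q_1=1$ and $Q_2=\mathrm F_z-\tilde p$, with $\tilde p$ held at its unperturbed value. By Eq. (19), $\mu_1$ changes $n$ at fixed $p$, and $\mu_2$ changes $p$ at fixed $n$. Therefore

$$
\chi=\begin{pmatrix}1/g&0\\0&\Lambda_2/q\end{pmatrix},\qquad
\rho=\begin{pmatrix}1&-\zeta\\-\zeta&\mathcal V+\zeta^2\end{pmatrix},
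$$

where $\zeta=\tilde p\tilde q(1-\tilde p^2)$, and $\mathcal V=\frac12(1-\tilde p^2)\Lambda_2-\zeta^2$ is the variance of $\mathrm F_z$ in the state $\xi$.

Set $r=\sqrt{g\Lambda_2/(q\mathcal V)}$ and $Z=\sqrt{(1+r)^2+\zeta^2/\mathcal V}$. Equation (15) gives $\det\Sigma=r\mathcal V/g$ and

$$
d^T\Sigma d=\frac{d_1^2+r(d_1-\zeta d_2)^2+r(1+r)\mathcal Vd_2^2}{\sqrt g\,Z}.\tag{22}
$$

We have $d=(1,0)$ for $n$, $d=(\tilde p,1)$ for $f_z$, and $\ell=(0,\phi/2)$ for $f_y$. For $f_x$, differentiating Eq. (19) gives

$$
d_1=\frac{(1-\tilde p^2)(1+\tilde q\tilde p^2)}{\phi},\qquad
d_2=\frac{\tilde p\,[\tilde q(1-\tilde p^2)(\Lambda_0+\Lambda_1)-\Lambda_0\Lambda_1]}{\phi\,\Lambda_2}.\tag{23}
$$

Inserting these in Eq. (14) gives Table II.

**Table II.** Small-$k$ structure factors throughout the BA phase. The $f_x$ row uses Eqs. (21)–(23). Cell variances follow from Eq. (1).

| Density | Class | $T=0$ | $T>0$ |
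|---|---|---|---|
| $n$ | C | $\sqrt{\dfrac{\epsilon}{2g}}\,\dfrac{1+r}{Z}$ | $\dfrac Tg$ |
| $f_z$ | C | $\sqrt{\dfrac{\epsilon}{2g}}\,\dfrac{\tilde p^2(1+r\Lambda_0^2)+r(1+r)\mathcal V}{Z}$ | $T\left(\dfrac{\tilde p^2}{g}+\dfrac{\Lambda_2}{q}\right)$ |
| $f_x$ | G | $h+\sqrt{\epsilon/2}\;d^T\Sigma d$ | $T\left(\dfrac{d_1^2}{g}+\dfrac{\Lambda_2d_2^2}{q}\right)+h\,\Theta(E^G)$ |
| $f_y$ | A | $\sqrt{\dfrac{2g}{\epsilon}}\,\dfrac{\phi^2(1+r)}{4r\mathcal VZ}$ | $\dfrac{T\phi^2}{2\mathcal V\epsilon}$ |

There are two independent checks. At $p=0$, where $\zeta=0$ and $Z=1+r$, the table reproduces the BA results of Ref. [5], whose $f_x$ susceptibility applies for $T\gg E^G$. At general $p$, the gap $E^G$ and the eigenvalues $1/x_i$ of $2\chi^{-1}\rho$ reproduce the energies of Ref. [7].

At $p=0$ the coefficient $d_2$ for $f_x$ vanishes, so the slope of $S_x$ involves only the density sound. Tilting the magnetisation generically brings in the slower spin sound as well.

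### B. AF phase

Here $\mu=c_0n+q$ and $p=c_1f_z$. For the generators $1$ and $\mathrm F_z$ we have $\chi=\mathrm{diag}(1/c_0n,1/c_1n)$, $\rho_{11}=\rho_{22}=1$ and $\rho_{12}=f_z/n$.

Let $\alpha_z=\sqrt{1-f_z^2/n^2}$, $\gamma=\sqrt{c_1/c_0}$ and $\xi_{n,s}=\hbar/\sqrt{Mc_{0,1}n}$. The correlation lengths defined by $S\simeq k\xi_c/2$ follow from Eq. (15):

$$
\xi_c^{(n)}=\xi_n\frac{1+\alpha_z\gamma}{\sqrt{1+2\alpha_z\gamma+\gamma^2}},\qquad
\xi_c^{(z)}=\xi_s\frac{\alpha_z+\gamma}{\sqrt{1+2\alpha_z\gamma+\gamma^2}} .\tag{24}
$$

Their expansions in $\gamma$ are the series of Ref. [5]. The scalar Price inequality gives only $\xi_c^{(z)}\le\xi_s$. Near full magnetisation this is too large by a factor $\sqrt{1+c_0/c_1}$, whereas Eq. (16) is sharp.

The nematic observable $\mathrm F_x\mathrm F_y+\mathrm F_y\mathrm F_x$ has $|\ell_2|=\alpha_z$ and belongs to class A. Its divergence, noted in Ref. [5], is at $T=0$

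$$
S_w\simeq\alpha_z\frac{\xi_c^{(n)}}{\xi_n}\sqrt{\frac{2c_1n}{\epsilon}} .
$$

### C. Polar phase

For $\xi=(0,1,0)^T$ we have $\mathrm F_z\xi=0$, so the linear theory gives no $f_z$ fluctuations. This density is exactly quadratic in $\hat\delta$, and we evaluate it in the Bogoliubov ground state. Thermal spin fluctuations of this phase were studied in Ref. [17].

The $m=\pm1$ modes are paired, with amplitudes $\cosh\theta_{\mathbf l}$ and $\sinh\theta_{\mathbf l}$, where $e^{4\theta}=1+2c_1n/(\epsilon+q)$. A Fourier component of $\hat f_z$ creates a quasiparticle pair with amplitude $\sinh(\theta_{\mathbf l+\mathbf k}-\theta_{\mathbf l})$. Hence

$$
nS_z(k)=\int\frac{d\mathbf l}{(2\pi)^D}\sinh^2(\theta_{\mathbf l+\mathbf k}-\theta_{\mathbf l}).
$$

Inside the phase, $\theta$ is bounded and has a square-integrable gradient. For $D=2$, the ratio $nS_z/k^2$ is therefore bounded and tends to $(2\pi)^{-1}\int_0^\infty d\epsilon\,\epsilon\,(d\theta/d\epsilon)^2$. Using $\int d\mathbf x\,|\nabla\sigma|^2=4\pi$ gives

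$$
\lim_{R\to\infty}\Delta F_{z,\sigma}^2=\frac18\left[\left(1+\frac{q}{c_1n}\right)\ln\left(1+\frac{2c_1n}{q}\right)-2\right].\tag{25}
$$

The variance itself saturates as the cell grows.

### D. Higher spin

Class B is realised by a condensate in a single sublevel $m\ne0$ at $p=q=0$. Suppose that this state is stable and that all its zero modes come from symmetry. Then $B$ is spanned by $J\mathrm F_x\xi$ and $J\mathrm F_y\xi$, and $\lambda=|m|/[F(F+1)-m^2]$.

For $\mathrm W=\mathrm F_x$ we have $v\in JB$, so $v_A=\bar v=0$, and $b^2=\lambda|m|/2$. Equation (6) reduces to

$$
S_x^{(0)}=\frac{|m|}{2}\coth\frac{[F(F+1)-m^2]\,\epsilon}{2|m|T}.\tag{26}
$$

These fluctuations are extensive in the ground state and super-extensive at every $T>0$. Together with Table II, this shows that all four classes occur.

## VI. Conclusions

Within linearised Bogoliubov theory, the large-cell fluctuations of a spinor condensate are determined by the position of $\mathrm W\xi$ relative to the zero modes of the mean-field energy. Equation (6) gives them for any spin, stable uniform phase and temperature, with the error bound (7). It replaces the case-by-case large-cell analysis of Ref. [5], removes the restriction to $p=0$ in the BA phase, and sums the series in the AF phase.

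Apart from the bounds (16) and (17), the results assume a condensate and the Bogoliubov approximation. Uniformity in temperature is a statement within that theory, which physically requires small depletion. In particular, we have not included processes with two Nambu-Goldstone quanta, which can dominate longitudinal order-parameter fluctuations in very large cells [18]. Dipolar interactions, which make $K$ depend on $\mathbf k$, also remain to be treated.
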